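# The exact dimension of the attractor for incompressible smectic-A flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segatti and Wu proved that the two-dimensional periodic smectic-A system has global and exponential attractors of finite fractal dimension. We show that the Hausdorff and fractal dimensions of the global attractor both equal the number of nonzero lattice points k with 4π²Kε²|k|² < 1, for all values of the coefficients. We also find the least possible dimension of an exponential attractor and prove that two-dimensional weak solutions are unique. The dimension formulas hold in three dimensions for large viscosity. The main tool is a general bound for the fractal dimension of smooth gradient-like systems that requires neither hyperbolicity nor transversality.

## 1. Introduction

### Setting

On $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, $n=2,3$, consider the penalized form of E's model [E] studied in [SW]:

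$$
\begin{aligned}
&v_t+v\cdot\nabla v-\tfrac{\mu_4}{2}\Delta v+\nabla p=\operatorname{div}\big(\sigma(d)\nabla^sv\big)+w\,d,\qquad \operatorname{div}v=0,\\
&\varphi_t+v\cdot d=-\lambda w .
\end{aligned}\tag{1}
$$

Here $d=\nabla\varphi$, $\nabla^sv$ is the symmetric gradient, and

$$
w=K\Delta^2\varphi-\operatorname{div}f(d),\qquad f(d)=\epsilon^{-2}(|d|^2-1)d,
$$

$$
\sigma(d)M=\mu_1(d\cdot Md)\,d\otimes d+\mu_5(Md\otimes d+d\otimes Md).
$$

The constants satisfy $K,\epsilon,\lambda,\mu_4>0$ and $\mu_1,\mu_5\ge0$. The gradient part of the elastic force is absorbed in $p$.

The means of $v$ and $\varphi$ are conserved, and we take them to be zero. Let $V^j$ be the space of divergence-free fields in $H^j$. For $u=(v,\varphi)$ we use the zero-mean spaces

$$X_j=V^j\times H^{2j+2},\qquad j=-1,0,1,2.$$

Outside Section 2, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. Put

$$
E(\varphi)=\frac K2\|\Delta\varphi\|^2+\frac1{4\epsilon^2}\int(|d|^2-1)^2,\qquad \mathcal E(u)=\frac12\|v\|^2+E(\varphi),
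$$

$$
a_\varphi(v)=\frac{\mu_4}2\|\nabla v\|^2+(\sigma(d)\nabla^sv,\nabla^sv)\ \ge\ \frac{\mu_4}2\|\nabla v\|^2 .
$$

A *weak solution* is a distributional solution that lies in $L^\infty(0,T;X_0)\cap L^2(0,T;X_1)$ for all $T$, is weakly continuous in $X_0$, and satisfies

$$
\mathcal E(u(t))+\int_s^t\big(a_\varphi(v)+\lambda\|w\|^2\big)\le\mathcal E(u(s))\qquad(t\ge s)\tag{2}
$$

for $s=0$ and almost every $s>0$. Galerkin solutions satisfy (2), and the energy law is used for weak solutions throughout [SW]. A *strong solution* lies in $L^\infty(0,T;X_1)\cap L^2(0,T;X_2)$. It satisfies (2) with equality.

The *global attractor* is the compact, strictly invariant set that attracts all weak solutions, uniformly for data bounded in $X_0$. An *exponential attractor* is a compact, positively invariant set $\mathcal M\subset X_0$ of finite fractal dimension such that $\operatorname{dist}_{X_0}(u(t),\mathcal M)\le Ce^{-\beta t}$. Here $\beta>0$ is fixed and $C$ is uniform for bounded data.

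We write $\mathcal N(Y,\delta)$ for the least number of closed $\delta$-balls covering $Y$. The fractal dimension is $\dim_fY=\limsup_{\delta\to0}\log\mathcal N(Y,\delta)/\log(1/\delta)$.

### Previous results

For $n=2$, Segatti and Wu [SW] constructed a global and an exponential attractor of finite fractal dimension. They left two questions open: the explicit, possibly sharp, dependence of the dimension on the coefficients, and the uniqueness of weak solutions. Later work on the model treats convergence to equilibrium [CG], existence of attractors [LL] and strong solutions [ZZ]. To my knowledge neither question has been answered.

The general theory offers two approaches to the dimension.

* For a gradient system whose equilibria are all hyperbolic, the Hausdorff dimension of the attractor is the largest instability index [BV]. This does not apply to (1), because translation invariance makes every nonzero equilibrium non-hyperbolic. It also gives no upper bound for the fractal dimension.
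* The fractal dimension is at most the Lyapunov dimension. Ilyin, Kostianko and Zelik [IKZ] compute the latter for gradient damped wave equations. They point out that an essential gap remains between the upper and lower bounds for the fractal dimension, and they refer to examples of regular attractors with $\dim_f>\dim_H$.

### New results

Define

$$
N=\#\{\mathbf k\in\mathbb Z^n:0<4\pi^2K\epsilon^2|\mathbf k|^2<1\},\qquad
\bar N=\#\{\mathbf k\in\mathbb Z^n:0<4\pi^2K\epsilon^2|\mathbf k|^2\le1\}.
$$

**Theorem 1.** *Let $n=2$, or let $n=3$ and $\mu_4\ge\mu_*$, where $\mu_*$ depends only on $K,\epsilon,\lambda,\mu_1,\mu_5$. Then (1) has a global attractor $\mathcal A$, compact in $X_1$, and:*

*(a) In both $X_0$ and $X_1$,*
$$\dim_H\mathcal A=\dim_f\mathcal A=N.$$

*(b) Every exponential attractor has fractal dimension at least $\bar N$ in $X_0$, and there is one of dimension exactly $\bar N$.*

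**Theorem 2.** *For $n=2$, weak solutions are uniquely determined by their initial data in $X_0$.*

Thus in two dimensions the dimension of $\mathcal A$ is independent of $\mu_1,\mu_4,\mu_5,\lambda$, and it is asymptotic to $1/(4\pi K\epsilon^2)$ as $K\epsilon^2\to0$. I make no claim for $n=3$ and small viscosity.

The Lyapunov dimension does not even have this order. Let $n=2$ and $\epsilon\to0$, with the other coefficients fixed. The unstable rates at $u=0$ sum to order $\epsilon^{-6}$, while the first $j$ Stokes decay rates sum to order $j^2$. So the Lyapunov dimension is at least $c\,\epsilon^{-3}$.

Part (a) also holds for nonzero means $(h,c)$. Indeed $\mathcal A$ is invariant under spatial translations, so by Galilean invariance the attractor is then $(h,c)+\mathcal A$.

The upper bounds come from the following general result.

**Theorem 3.** *Let $U$ be an open subset of a real Hilbert space $X$, let $g:U\to X$ be $C^\infty$, and let $B\subset U$ be compact with $g(B)\subset B$. Assume:*

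**(V)** *For every $\rho>0$ there is $M(\rho)$ such that, for each $x\in B$, the set $\{0,1,2,\dots\}$ splits into at most $M(\rho)$ intervals on each of which the orbit $k\mapsto g^kx$ has diameter at most $\rho$.*

**(S)** *At every fixed point $z\in B$, the operator $Dg(z)$ has essential spectral radius less than $1$ and at most $m$ eigenvalues of modulus $\ge1$, counted with algebraic multiplicity.*

*Then there is a positive integer $c_0$ such that*

$$
\mathcal N(g^{c_0\ell}B,\,e^{-\ell})\le e^{(m+o(1))\ell}\qquad(\ell\to\infty).\tag{3}
$$

*In particular, $\dim_f\bigcap_kg^kB\le m$.*

Condition (V) holds whenever there are finitely many fixed points and a continuous strict Lyapunov function. To see this, take balls around the fixed points so small that an orbit cannot jump from one to another in one step. The Lyapunov function bounds the number of steps spent outside these balls. Consequently, for $C^\infty$ gradient semigroups with finitely many equilibria, all hyperbolic and of finite index, the fractal and Hausdorff dimensions of the attractor coincide.

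## 2. Proof of Theorem 3

In this section $\|\cdot\|$ is the norm of $X$. We first show that $g^TB$ is exponentially close to iterates of finitely many flat $m$-dimensional discs. We then cover those iterates by the method of Yomdin and Gromov [Y, G].

### 2.1. Orbits near a fixed point

The first lemma is a finite-time form of the Lyapunov–Perron construction.

**Lemma 4.** *Let $g(z)=z$, and suppose the spectrum of $L=Dg(z)$ misses the circle $|\zeta|=\kappa>0$. Let $P$ be the spectral projection for the exterior of this circle. There are $\rho_*,C>0$, independent of $\tau$, with the following property.*

*Suppose $\|g^kx-z\|\le\rho_*$ for $0\le k\le\tau$. Let $\xi\in PX$, put $s=\|x-z\|+\kappa^{-\tau}\|\xi\|$, and suppose $s\max(1,\kappa^\tau)\le\rho_*$. Then there is $y\in z+PX$ with*

$$
P(g^\tau y-g^\tau x)=\xi,\qquad \|g^ky-g^kx\|\le Cs\kappa^k\quad(0\le k\le\tau).
$$

*Proof.* Take $z=0$, and write $g=L+R$ and $x_k=g^kx$. Choose $0<\kappa_-<\kappa<\kappa_+$ and $C_0$ such that $\|L^k(I-P)\|\le C_0\kappa_-^k$ and $\|L^{-k}P\|\le C_0\kappa_+^{-k}$ for $k\ge0$. Negative powers of $L$ are taken on $PX$.

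With $R_j=R(x_j+e_j)-R(x_j)$, consider the equations, for $0\le k\le\tau$,

$$
e_k=-L^k(I-P)x+L^{k-\tau}\xi+\sum_{0\le j<k}L^{k-1-j}(I-P)R_j-\sum_{k\le j<\tau}L^{k-1-j}PR_j .
$$

Use the norm $\max_k\kappa^{-k}\|e_k\|$. The first two terms together have norm at most $C_0s$. On the ball of radius $2C_0s$ we have $\|x_j+e_j\|\le(1+2C_0)\rho_*$. There the right side has Lipschitz constant at most

$$
C_0\Big(\frac1{\kappa-\kappa_-}+\frac1{\kappa_+-\kappa}\Big)\sup_{\|x'\|\le(1+2C_0)\rho_*}\|DR(x')\|,
$$

which is at most $1/2$ for small $\rho_*$. Hence there is a solution in this ball. It satisfies $e_{k+1}=Le_k+R_k$, $(I-P)(x+e_0)=0$ and $Pe_\tau=\xi$. Take $y=x+e_0$. ∎

Say that a fixed point $z$ has **property $(D_m)$ relative to $B$** if there are a subspace $E_z$ of dimension at most $m$ and a number $\theta_z\in(0,1)$ such that the following holds.

> For every $\delta>0$ there is $\rho>0$ such that, whenever $x\in B$, $\tau\ge0$ and $\|g^kx-z\|<\rho$ for $0\le k\le\tau$, some $y\in z+E_z$ satisfies $\|g^ky-g^kx\|\le\delta\theta_z^k$ for $0\le k\le\tau$.

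The spectral condition in (S) implies $(D_m)$: apply Lemma 4 with $\xi=0$ and $\kappa<1$ close to $1$. So Theorem 3 follows from the next statement, which we also need in its own right.

**Proposition 5.** *Conclusion (3) holds if (S) is replaced by the assumption that every fixed point in $B$ has property $(D_m)$ relative to $B$.*

### 2.2. Reparametrization in a Hilbert space

We use the following theorem [Y, G]. Complete proofs are in [Bu, BN].

**Algebraic lemma.** *Let $\Gamma\subset[0,1]^l$ be a semialgebraic set of dimension at most $m$, and let $r\ge1$. Then $\Gamma$ is the union of the images of at most $C$ maps $(0,1)^m\to\Gamma$ of $C^r$ norm at most $1$. The constant $C$ depends only on $l,m,r$ and the number and degrees of the defining polynomials.*

Fix $r\ge1$. Let $Q=(0,1)^m$, with the maximum norm on $\mathbb R^m$. An *$\eta$-chart* is a $C^r$ map $\chi:Q\to X$ with $\|D^j\chi\|\le\eta$ for $1\le j\le r$. Its image has diameter at most $\eta$. For $m=0$, charts are points.

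The next lemma is Yomdin's inductive step. It works in infinite dimensions because a Taylor polynomial takes values in a subspace of bounded dimension.

**Lemma 6.** *Let $\chi$ be an $\eta$-chart and $A\ge1$. Let $G$ be a $C^r$ map into $X$, defined near $\chi(Q)$, with $\eta^{j-1}\|D^jG\|\le A$ on $\chi(Q)$ for $1\le j\le r$. Then the intersection of $G(\chi(Q))$ with any closed ball of radius $\eta$ is covered by at most $C_{m,r}A^{m/r}$ $\eta$-charts.*

*Proof.* All constants here depend only on $m$ and $r$. Let $c$ be the centre of the ball and put $h=\eta^{-1}(G\circ\chi-c)$. The chain rule gives $\|D^rh\|\le CA$. Cover $Q$ by $O(A^{m/r})$ open subcubes of side $(CA)^{-1/r}$ and rescale each to $Q$. It now suffices to assume $\|D^rh\|\le1$ and to cover $h(\{\|h\|\le1\})$ by boundedly many $1$-charts.

Let $h_0$ be the Taylor polynomial of $h$ of degree $r-1$ at the centre of $Q$. Then $\|D^j(h-h_0)\|\le1$ for $0\le j\le r$. The coefficients of $h_0$ span a subspace of dimension at most $\binom{m+r}{m}$, which we identify isometrically with a Euclidean space. The set

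$$\{(t,h_0(t)):t\in Q,\ \|h_0(t)\|^2\le4\}$$

is semialgebraic, of dimension at most $m$, and of bounded size and complexity.

By the algebraic lemma there are boundedly many maps $\psi_i:Q\to Q$ whose images cover $\{\|h_0\|\le2\}\supset\{\|h\|\le1\}$, and such that $\psi_i$ and $h_0\circ\psi_i$ have derivatives up to order $r$ bounded by a constant. The same then holds for

$$h\circ\psi_i=h_0\circ\psi_i+(h-h_0)\circ\psi_i.$$

A further bounded subdivision of $Q$ turns these maps into $1$-charts. ∎

### 2.3. Proof of Proposition 5

**Step 1: fixed constants.** By compactness, there are $\rho_0\in(0,1]$ and $\Lambda\ge1$ such that $B^+=\{x:\operatorname{dist}(x,B)\le\rho_0\}$ lies in $U$ and $\|Dg\|\le\Lambda$ on $B^+$.

Apply $(D_m)$ with $\delta=\rho_0$ at each fixed point $z\in B$, obtaining a radius $\rho_z$. Finitely many open balls, with centres $z_i$ and radii $\rho_{z_i}/2$, cover the fixed points. Put

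$$W=\bigcup_i(z_i+E_{z_i}),\qquad\theta=\max_i\theta_{z_i}<1.$$

On the part of $B$ outside these balls, $\|gx-x\|$ is bounded away from zero. So there is $\rho_1>0$ such that any orbit segment in $B$ with at least one step and diameter at most $\rho_1$ lies in the open $\rho_{z_i}$-ball around a single $z_i$.

Let $M=M(\rho_1)$, and fix an integer $b\ge2$ with $\theta^{b-1}\Lambda\le e^{-1}$.

**Step 2: shadowing.** Let $\ell\ge1$, $T=b^M\ell$ and $x\in B$. We claim that there are $\tau\in\{b\ell,b^2\ell,\dots,b^M\ell\}$ and $y\in W$ such that $x'=g^{T-\tau}x$ satisfies

$$
\|g^ky-g^kx'\|\le\rho_0\max(\theta^k,e^{-\ell})\qquad(0\le k\le\tau).\tag{4}
$$

The partition in (V) has at most $M-1$ breaks. Hence one of the $M$ intervals

$$[T-b^{j+1}\ell,\ T-b^j\ell],\qquad0\le j<M,$$

lies in a single interval of the partition. For that $j$, put $h=b^j\ell$ and $\tau=bh$. Property $(D_m)$ gives $y\in W$ with error at most $\rho_0\theta^k$ for $k\le(b-1)h$. In each of the remaining $h$ steps the error grows by at most a factor $\Lambda$. By induction it stays below

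$$\rho_0(\theta^{b-1}\Lambda)^h\le\rho_0e^{-\ell}.$$

This proves (4). Since $\theta^\tau\le e^{-\ell}$, we have $\|g^\tau y-g^Tx\|\le e^{-\ell}$.

**Step 3: covering the points $g^\tau y$.** Fix integers $r,p\ge1$ and let $G=g^p$. Choose $\eta\in(0,1]$ so small that, on the $3\eta$-neighbourhood of $B$, the map $G$ is defined and

$$\eta^{j-1}\|D^jG\|\le\Lambda^p\qquad(1\le j\le r).$$

Choose $k_0\in p\mathbb N$ with $\theta^{k_0}\le\eta/2$. The set

$$\Sigma=\{y\in W:\ y,gy,\dots,g^{k_0}y\in B^+\}$$

is compact, and $g^{k_0}$ is smooth near it. So $g^{k_0}\Sigma$ is covered by finitely many $\eta$-charts, in number independent of $\ell$.

Let $\ell\in p\mathbb N$ satisfy $\ell\ge k_0$ and $e^{-\ell}\le\eta/2$. Fix a finite $\eta/4$-net in $B$ and put $M'=M(\eta/4)$. By (V), the sequence $(g^kx')_{0\le k\le\tau}$ is within $\eta/2$ of a sequence $(c_k)$ of net points having at most $M'$ constant stretches. There are $O(T^{M'})$ possible pairs $(\tau,(c_k))$.

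For each such pair, define

$$
Y_0=g^{k_0}\Sigma\cap\{\|\cdot-c_{k_0}\|\le\eta\},\qquad
Y_j=G(Y_{j-1})\cap\{\|\cdot-c_{k_0+jp}\|\le\eta\}.
$$

By (4), $g^\tau y\in Y_{(\tau-k_0)/p}$. Any $\eta$-chart meeting $Y_{j-1}$ has its image within $2\eta$ of $B$, so Lemma 6 applies to it with $A=\Lambda^p$. By induction, $Y_j$ is covered by $C(C_{m,r}\Lambda^{pm/r})^j$ charts. The image of each chart is covered by $(2e^\ell)^m$ balls of radius $e^{-\ell}$. Taking $C_{m,r}\ge1$, we obtain

$$
\mathcal N(g^TB,2e^{-\ell})\le C\,T^{M'}\big(C_{m,r}\Lambda^{pm/r}\big)^{T/p}e^{m\ell},\qquad T=b^M\ell,\tag{5}
$$

with $C$ independent of $\ell$.

**Step 4: conclusion.** Put $c_0=2b^M$. For an arbitrary large integer $\ell$, apply (5) to the multiple of $p$ in $[\ell+1,\ell+p]$. Since the sets $g^kB$ decrease,

$$
\limsup_{\ell\to\infty}\frac{\log\mathcal N(g^{c_0\ell}B,e^{-\ell})}{\ell}\le m+b^M\Big(\frac{\log C_{m,r}}p+\frac mr\log\Lambda\Big).
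$$

The constants $b,M,\Lambda$ were fixed before $p$ and $r$. Let $p\to\infty$, and then $r\to\infty$. ∎

## 3. The smectic-A semigroup

We use three results of [SW], numbered as in the arXiv version.

**(F1)** Weak solutions exist for all data in $X_0$. A weak and a strong solution with the same data coincide (Theorems 2.1 and 2.2).

**(F2)** Let $R>0$. If $n=3$, assume that $\mu_4$ exceeds a threshold depending on $R$ and the other coefficients. Then all data with $\|u_0\|_{X_1}\le R$ have global strong solutions, and

$$
\|u(t)\|_{X_1}^2\le C_R,\qquad\int_t^{t+1}\|u\|_{X_2}^2\le C_R\qquad(t\ge0).\tag{6}
$$

For $n=2$ see Theorem 2.3 and Lemmas 3.6 and 3.7. For $n=3$ see Lemma 5.1 and Theorem 5.3 with its proof.

**(F3)** For each critical point $\psi$ of $E$ there is $\vartheta\in(0,\frac12)$ such that $|E(\varphi)-E(\psi)|^{1-\vartheta}\le C\|w\|$ for all $\varphi\in H^4$ close to $\psi$ in $H^2$. This is the Łojasiewicz–Simon inequality (Lemma 4.4).

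Let $S(t)$ be the strong solution operator. Let $U\subset X_1$ be the set of data having a strong solution on $[0,1]$, and put $g=S(1)$. By the energy identity, the fixed points of $g$ are the equilibria $(0,\psi)$, where $\psi$ is a critical point of $E$.

**Lemma 7.** *The set $U$ is open, and the solution map from $U$ to*

$$\mathbb E=L^2(0,1;X_2)\cap H^1(0,1;X_0)\subset C([0,1];X_1)$$

*is $C^\infty$. Its derivative is the solution operator of the linearized equation. At an equilibrium $z$, the operator $Dg(z)$ is compact on $X_1$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto $V^0$, and put

$$A_\varphi v=-\Pi\big(\tfrac{\mu_4}2\Delta v+\operatorname{div}(\sigma(d)\nabla^sv)\big).$$

Then (1) reads $u_t=\mathcal G(u)$, where

$$
\mathcal G(u)=\big(-A_\varphi v-\Pi(v\cdot\nabla v-wd),\ -v\cdot d-\lambda w\big).
$$

For $n\le3$, multiplication is bounded from $H^3\times H^j$ to $H^j$ for $0\le j\le3$. Also

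$$\|v\cdot\nabla\hat v\|+\|\hat v\cdot\nabla v\|\le C\|v\|_{H^2}\|\hat v\|_{H^1}.$$

Hence strong solutions lie in $\mathbb E$, and $u\mapsto(u_t-\mathcal G(u),u(0))$ is a continuous polynomial map from $\mathbb E$ to $L^2(0,1;X_0)\times X_1$. By the inverse function theorem, it suffices to show that its derivative at any $u\in\mathbb E$ is invertible.

The same product estimates give

$$
\hat u_t-D\mathcal G(u)\hat u=\big(\hat v_t+A_\varphi\hat v,\ \ \hat\varphi_t+\lambda K\Delta^2\hat\varphi+\hat v\cdot d\big)+\mathcal R(t)\hat u,
$$

where $\|\mathcal R(t)\hat u\|_{X_0}\le C(1+\|v(t)\|_{H^2})\|\hat u\|_{X_1}$. Since $\sigma(d)$ is nonnegative and $\nabla\sigma(d)$ is bounded, integration by parts gives

$$
(A_\varphi\hat v,-\Delta\hat v)\ge\tfrac{\mu_4}4\|\Delta\hat v\|^2-C\|\nabla\hat v\|^2 .
$$

Without $\mathcal R$ the system is triangular. The first equation is uniquely solvable by Lions' theorem in the triple $V^2\subset V^1\subset V^0$. The second then has constant coefficients and a source in $L^2(H^2)$. The resulting bounds, including the bound in $C(X_1)$, are uniform over subintervals $I\subset[0,1]$.

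The norm of $\mathcal R:C(I;X_1)\to L^2(I;X_0)$ tends to zero with $|I|$. A Neumann series on finitely many short intervals proves invertibility.

At an equilibrium, the linearized equation generates a semigroup $\mathcal T(t)$ on $X_1$, and

$$\hat u(1)=\int_0^1\mathcal T(1-s)\hat u(s)\,ds.$$

Thus $Dg(z)$ factors through the compact embedding $\mathbb E\subset L^2(0,1;X_1)$. ∎

Put $\Theta(u)=\|\nabla v\|+\|w\|$. This function is continuous on $X_1$ and vanishes exactly at the equilibria.

**Lemma 8.** *Under the hypotheses of Theorem 1, there is a positively invariant set $B\subset U$, compact in $X_1$, that absorbs all weak solutions, uniformly for data bounded in $X_0$. Its orbits satisfy (6) with a common constant.*

*Proof.* Suppose $\Theta(u)\le1$. The inequality $(w,\varphi)\ge K\|\Delta\varphi\|^2-1/(4\epsilon^2)$ bounds $\varphi$ in $H^2$, and hence $f(d)$ in $L^2$. The equation $K\Delta^2\varphi=w+\operatorname{div}f(d)$ then bounds $\varphi$ in $H^3$, and next in $H^4$. So $\|u\|_{X_1}\le R$ for some $R=R(K,\epsilon)$. We use this $R$ in (F2), which defines $\mu_*$.

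Let $B'$ be the set of all data whose strong solution is global and satisfies (6). It is positively invariant. It is closed in $X_1$, by the Aubin–Lions lemma and weak lower semicontinuity.

By (2), every weak solution has a time $s\le C(1+\mathcal E(u(0)))$ at which $\Theta(u(s))\le1$ and from which (2) holds. By (F1) and (F2), the solution is strong and lies in $B'$ from then on.

The set $\mathcal K=\{u\in B':\|u\|_{X_2}^2\le C_R\}$ is compact in $X_1$. By (6), every orbit in $B'$ meets $\mathcal K$ in every time interval of length one. So $B=\bigcup_{0\le t\le1}S(t)\mathcal K$ is positively invariant and contains $S(1)B'$. It is compact by Lemma 7. ∎

It follows in the usual way that $\mathcal A=\bigcap_{t\ge0}S(t)B$ is the global attractor. By Lemma 7 and compactness, the maps $S(t)$ are Lipschitz on $B$ in $X_1$, uniformly for bounded $t$.

**Lemma 9.** *The map $g$ satisfies (V) on $B\subset X_1$.*

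*Proof.* This is a uniform version of Łojasiewicz's length argument. Along orbits in $B$, the equations and the energy identity give

$$
\|u_t\|_{X_{-1}}\le C\Theta(u),\qquad-\frac d{dt}\mathcal E(u)\ge c\,\Theta(u)^2 .
$$

By (F3), $|\mathcal E(u)-E(\psi)|^{1-\vartheta}\le C\Theta(u)$ near each equilibrium $(0,\psi)$. Finitely many such open neighbourhoods cover the equilibria in $B$. Let $e_j$ be their critical values and $\vartheta_j$ their exponents. On the rest of $B$, the function $\Theta$ is bounded away from zero.

Put $\omega(s)=1+\sum_j|s-e_j|^{\vartheta_j-1}$, a locally integrable function. Whenever $\Theta(u)>0$ we have $\Theta(u)\,\omega(\mathcal E(u))\ge c$. Therefore

$$
\int_0^\infty\|u_t\|_{X_{-1}}dt\le C\int_{\{\Theta>0\}}\omega(\mathcal E)\Big(-\frac{d\mathcal E}{dt}\Big)dt\le C\int_0^{\max_B\mathcal E}\omega(s)\,ds<\infty .
$$

So the orbits in $B$ have uniformly bounded length in $X_{-1}$. Each can be cut into a uniformly bounded number of pieces of any prescribed $X_{-1}$-diameter. Since $B$ is compact in $X_1$, the metrics of $X_{-1}$ and $X_1$ are uniformly equivalent on $B$. This gives (V). ∎

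## 4. Proof of Theorem 1

Put $q(\phi)=K\|\Delta\phi\|^2-\epsilon^{-2}\|\nabla\phi\|^2$. Let $P$ and $\bar P$ be the Fourier projections onto the modes counted by $N$ and $\bar N$. On real functions they have ranks $N$ and $\bar N$. They act on pairs by $P(v,\phi)=(0,P\phi)$, and likewise for $\bar P$.

The form $q$ is diagonal in the Fourier basis. It is negative definite on the range of $P$, zero on the range of $\bar P-P$, and positive definite on the range of $I-\bar P$.

The operator $Dg(0)$ is diagonal too. It multiplies the velocity mode $\mathbf k$ by $e^{-2\pi^2\mu_4|\mathbf k|^2}$, and the $\varphi$-mode $\mathbf k$ by

$$
\exp\big(4\pi^2\lambda\epsilon^{-2}|\mathbf k|^2(1-4\pi^2K\epsilon^2|\mathbf k|^2)\big).
$$

So $P$ and $\bar P$ are its spectral projections for $|\zeta|>1$ and $|\zeta|\ge1$.

### 4.1. Nonzero equilibria

**Lemma 10.** *At an equilibrium $z=(0,\psi)\ne0$, the operator $L=Dg(z)$ has at most $N$ eigenvalues of modulus $\ge1$, counted with algebraic multiplicity.*

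*Proof.* The Hessian $\mathcal H\phi=K\Delta^2\phi-\operatorname{div}(f'(\nabla\psi)\nabla\phi)$ is self-adjoint with compact resolvent. The linearized system is

$$
v_t+A_\psi v=\Pi\big((\mathcal H\phi)\nabla\psi\big),\qquad\phi_t+v\cdot\nabla\psi=-\lambda\mathcal H\phi .
$$

Consider the quadratic form $\mathcal Q(v,\phi)=\|v\|^2+(\mathcal H\phi,\phi)$. Explicitly,

$$
\mathcal Q(v,\phi)=\|v\|^2+q(\phi)+\epsilon^{-2}\int\big(|\nabla\psi|^2|\nabla\phi|^2+2(\nabla\psi\cdot\nabla\phi)^2\big).\tag{7}
$$

Since $\mathcal H$ has a least positive eigenvalue, $(\mathcal H\phi,\phi)\le C\|\mathcal H\phi\|^2$. The coupling terms cancel when $\mathcal Q$ is differentiated, so

$$
\frac d{dt}\mathcal Q=-2a_\psi(v)-2\lambda\|\mathcal H\phi\|^2\le-c\,\mathcal Q .
$$

Hence $\mathcal Q(Lu)\le e^{-c}\mathcal Q(u)$ for all $u$, whatever the sign of $\mathcal Q(u)$.

Let $Z$ be the real spectral subspace of $L$ for $|\zeta|\ge1$. It is finite-dimensional, and $L^{-k}$ grows at most polynomially on it. For $u\in Z$,

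$$\mathcal Q(u)\le e^{-ck}\mathcal Q(L^{-k}u)\to0\qquad(k\to\infty).$$

Thus $\mathcal Q\le0$ on $Z$.

Now let $(v,\phi)\in Z$ satisfy $P\phi=0$. Every term in (7) is nonnegative, so every term vanishes. Then $v=0$. From $q(\phi)=0$ we see that $\phi$ is a trigonometric polynomial. Its gradient vanishes on the nonempty open set $\{\nabla\psi\ne0\}$, so $\phi=0$. Therefore $P$ is injective on $Z$, and $\dim Z\le N$. ∎

By Lemmas 7–10, Theorem 3 applies to $B$ with $m=\bar N$:

$$
\mathcal N_{X_1}(S(c_0\ell)B,e^{-\ell})\le e^{(\bar N+o(1))\ell}.\tag{8}
$$

To replace $\bar N$ by $N$ for the global attractor, we show that the neutral modes at the origin do not contribute.

### 4.2. The origin

**Lemma 11.** *The origin has property $(D_N)$ relative to $\mathcal A$. If $N=0$, then $\mathcal A=\{0\}$.*

*Proof.* A critical point $\psi$ satisfies $q(\psi)+\epsilon^{-2}\|\nabla\psi\|_{L^4}^4=0$. Hence

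$$E(\psi)=E(0)-\frac1{4\epsilon^2}\|\nabla\psi\|_{L^4}^4\le E(0).$$

A maximum point of $\mathcal E$ on $\mathcal A$ has a preimage under $g$ in $\mathcal A$. No energy is lost between the two, so the maximum point is an equilibrium. Thus on $\mathcal A$,

$$
\mathcal E(u)-\mathcal E(0)=\frac12\|v\|^2+\frac12q(\varphi)+\frac1{4\epsilon^2}\|\nabla\varphi\|_{L^4}^4\le0.
$$

Put $\alpha=\|P\varphi\|$, which is bounded on $\mathcal A$. Since $-C\alpha^2\le q(\varphi)\le0$, we obtain

$$
\|v\|\le C\alpha,\qquad\|\nabla\varphi\|_{L^4}\le C\alpha^{1/2},\qquad\|u\|_{X_0}\le C\alpha^{1/2}.\tag{9}
$$

This settles the case $N=0$. Assume now that $N>0$.

Along an orbit in $\mathcal A$, test the $\varphi$-equation with $P\varphi$. By (9), for some $\gamma>0$,

$$
\frac12\frac d{dt}\alpha^2=-\lambda q(P\varphi)-(v\cdot\nabla\varphi,P\varphi)-\frac{\lambda}{\epsilon^2}(|\nabla\varphi|^2\nabla\varphi,\nabla P\varphi)\ge2\gamma\alpha^2-C\alpha^{5/2}.
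$$

The right side is at least $\gamma\alpha^2$ when $\alpha$ is small.

Let $x\in\mathcal A$ satisfy $\|g^kx\|_{X_1}<\rho$ for $0\le k\le\tau$, with $\rho$ small. Take a complete orbit $u$ in $\mathcal A$ with $u(0)=x$. Integrating backwards from $\tau$ gives

$$\alpha(t)\le C\rho\,e^{-\gamma(\tau-t)}\qquad(t\le\tau).$$

By (6), there is $s\in[-1,0]$ with $\|u(s)\|_{X_2}\le C$. Lipschitz continuity of the flow, interpolation and (9) now give

$$
\|x\|_{X_1}\le C\|u(s)\|_{X_1}\le C\|u(s)\|_{X_0}^{1/2}\le C\rho^{1/4}e^{-\gamma\tau/4}.
$$

Fix $\kappa\in(1,e^{\gamma/4})$ below all eigenvalues of $Dg(0)$ that exceed $1$. For small $\rho$, Lemma 4 applies with $\xi=0$. It gives $y\in PX_1$ with

$$
\|g^ky-g^kx\|_{X_1}\le C\kappa^k\|x\|_{X_1}\le C\rho^{1/4}(\kappa e^{-\gamma/4})^k\qquad(0\le k\le\tau).
$$

This is $(D_N)$. ∎

### 4.3. Proof of (a)

By Lemmas 10 and 11, every fixed point has property $(D_N)$ relative to $\mathcal A$. Since $g\mathcal A=\mathcal A$, Proposition 5 applied to $\mathcal A$ gives $\dim_f\mathcal A\le N$ in $X_1$, and hence in $X_0$.

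For the lower bound, apply Lemma 4 with $x=z=0$ and $\kappa>1$ close to $1$. Let $\xi\in PX_1$ with $\|\xi\|_{X_1}\le\rho_*$. We obtain a bounded sequence $y_\tau$ with $Pg^\tau y_\tau=\xi$. A subsequence of $g^\tau y_\tau$ converges to a point of $\mathcal A$. So $P\mathcal A$ contains an $N$-dimensional ball. As $P$ is Lipschitz on $X_0$ and on $X_1$, we get $\dim_H\mathcal A\ge N$ in both spaces. Since $\dim_H\le\dim_f$, (a) follows. ∎

### 4.4. Proof of (b)

Covering numbers and dimensions are now taken in $X_0$.

*Lower bound.* Let $\mathcal M$ be an exponential attractor with rate $\beta$. Apply Lemma 4 with $x=z=0$ and $\kappa<1$ close to $1$. Each $\xi\in\bar PX_1$ with $\|\xi\|_{X_1}\le\rho_*\kappa^\tau$ equals $\bar Pg^\tau y$ for some $y$ in a fixed bounded set. So this $\bar N$-dimensional ball lies within $Ce^{-\beta\tau}$ of $\bar P\mathcal M$. Comparing volumes gives

$$\mathcal N(\mathcal M,e^{-\beta\tau})\ge c\,(\kappa e^\beta)^{\bar N\tau}.$$

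Thus $\dim_f\mathcal M\ge\bar N(1+\beta^{-1}\log\kappa)$. Let $\kappa\uparrow1$.

*Construction.* If $\bar N=0$, then $\mathcal A=\{0\}$ and $Dg(0)$ has spectral radius less than $1$. So $\{0\}$ is an exponential attractor.

Otherwise $\bar N\ge2$, by the symmetry $\mathbf k\mapsto-\mathbf k$. Put $J=2c_0(\bar N+1)$. By (8), for each $j\ge1$ the set $S(Jj)B$ contains a $2e^{-j}$-net $F_j$ for the $X_1$ norm with $\#F_j\le Ce^{(\bar N+1)j}$. Define

$$
\mathcal M=\mathcal A\cup\bigcup_{j\ge1}\bigcup_{t\ge0}S(t)F_j .
$$

This set is positively invariant. For $t\in[Jj,J(j+1)]$, Lipschitz continuity puts $S(t)B$ within $Ce^{-j}$ of $S(t-Jj)F_j$. Since $B$ is absorbing, $\mathcal M$ attracts exponentially.

For every $T$,

$$
\mathcal M\subset S(T)B\cup\Gamma_T,\qquad\Gamma_T=\bigcup_{Jj\le T}\ \bigcup_{0\le t\le T}S(t)F_j ,
$$

and $\Gamma_T$ is a compact subset of $\mathcal M$. A limit point of $\mathcal M$ therefore lies either in some $\Gamma_T$ or in $\bigcap_TS(T)B=\mathcal A$. So $\mathcal M$ is closed in $B$, and hence compact.

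Take $T=c_0\ell$. By the choice of $J$, the set $\Gamma_T$ consists of at most $Ce^{\ell/2}$ arcs. Each has $X_0$-length at most $C\ell$, because (6) bounds $\int_t^{t+1}\|u_t\|_{X_0}^2$. Together with (8), this gives

$$
\mathcal N(\mathcal M,Ce^{-\ell})\le e^{(\bar N+o(1))\ell}+C\ell e^{3\ell/2}.
$$

Since $\bar N\ge2$, we conclude that $\dim_f\mathcal M\le\bar N$. ∎

## 5. Proof of Theorem 2

The difficulty is that the viscosity $\sigma(d)$ may be unbounded near $t=0$. We compensate for this with the smoothing of the fourth-order equation.

Let $u_1,u_2$ be weak solutions with the same data, and fix an interval $[0,T]$. Bars denote differences, such as $\bar v=v_1-v_2$. Put

$$
y=\|\bar v\|^2+K\|\Delta\bar\varphi\|^2,\qquad Y(t)=\sup_{s\le t}y(s),\qquad h=1+\|u_1\|_{X_1}+\|u_2\|_{X_1}.
$$

Then $h\in L^2(0,T)$. Weak continuity and (2) imply strong continuity in $X_0$ at $t=0$, so $y(0+)=0$.

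**The difference of the viscosities.** Write

$$\partial_t\varphi_i+\lambda K\Delta^2\varphi_i=\operatorname{div}J_i,\qquad J_i=\lambda f(d_i)-\varphi_iv_i.$$

The embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ give $\|J_i\|\le C$ and $\|\bar J\|\le Cy^{1/2}$. On $\mathbb T^2$ we have the standard estimate

$$
\|\nabla^je^{-t\lambda K\Delta^2}\|_{L^p\to L^\infty}\le Ct^{-j/4-1/(2p)}\qquad(0<t\le T).
$$

In Duhamel's formula for $d_i$, use $(j,p)=(0,6)$ for the initial term and $(j,p)=(2,2)$ for the source. The initial terms cancel in the difference, so

$$
\|d_i(t)\|_{L^\infty}\le Ct^{-1/12},\qquad\|\bar d(t)\|_{L^\infty}\le Ct^{1/4}Y(t)^{1/2}.
$$

Since $\sigma$ is a polynomial of degree four,

$$
\|\sigma(d_1)-\sigma(d_2)\|_{L^\infty}\le C\big(1+\|d_1\|_{L^\infty}+\|d_2\|_{L^\infty}\big)^3\|\bar d\|_{L^\infty}\le CY^{1/2}.\tag{10}
$$

**The energy estimate.** On $[s,T]$ with $s>0$ the fields $d_i$ are bounded, so $\partial_tu_i\in L^2(s,T;X_{-1})$. We may therefore test the difference equations with $\bar v$ and $K\Delta^2\bar\varphi$. The two terms $K(\bar v\cdot d_1,\Delta^2\bar\varphi)$ cancel. With $b=\operatorname{div}(f(d_1)-f(d_2))$, we get

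$$
\begin{aligned}
\tfrac12y'+a_{\varphi_1}(\bar v)+\lambda K^2\|\Delta^2\bar\varphi\|^2
={}&-(\bar v\cdot\nabla v_2,\bar v)-\big((\sigma(d_1)-\sigma(d_2))\nabla^sv_2,\nabla\bar v\big)\\
&+(w_2\bar d-b\,d_1,\bar v)+K(\lambda b-v_2\cdot\bar d,\Delta^2\bar\varphi).
\end{aligned}
$$

Agmon's inequality gives $\|d_i\|_{L^\infty}^2\le Ch$. Hence

$$
\|b\|\le C(1+\|d_1\|_{L^\infty}^2)\|\nabla\bar d\|+C(\|d_1\|_{L^6}+\|d_2\|_{L^6})\|\bar d\|_{L^6}\|\nabla d_2\|_{L^6}\le Chy^{1/2}.
$$

Ladyzhenskaya's inequality and $H^1\subset L^4$ give

$$
|(\bar v\cdot\nabla v_2,\bar v)|+|(w_2\bar d,\bar v)|\le Chy^{1/2}\|\nabla\bar v\|,\qquad\|v_2\cdot\bar d\|\le Chy^{1/2}.
$$

With (10), the right side of the energy identity is thus at most

$$ChY^{1/2}\big(\|\nabla\bar v\|+\|\Delta^2\bar\varphi\|\big)+Ch^2Y.$$

Young's inequality yields $y'\le Ch^2Y$. Integrating from $s$ and letting $s\downarrow0$, we obtain

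$$Y(t)\le C\int_0^th^2Y.$$

Since $h^2\in L^1(0,T)$, Gronwall's lemma gives $Y=0$. ∎
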